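\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{conj}[thr]{Conjecture}
\newtheorem{obs}[thr]{Observation}
\newtheorem{claim}[thr]{Claim}

\numberwithin{equation}{section}

\def\F{\mathcal{F}}
\def\Fc{\overline{\mathcal{F}}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\def\rank{\operatorname{rank}}

\begin{document}

\title[A short disproof of Strassen's direct sum conjecture]{A short disproof of Strassen's \\ direct sum conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Can one save multiplications by solving two unrelated bilinear problems at once? To make the question precise, take an infinite supply of variables of each of three \textit{types}, and let every linear form involve variables of one type only. A \textit{tensor} over a field $\F$ is a trilinear form, that is, a sum of \textit{products} $abc$ of linear forms of types $1$, $2$, $3$ with coefficients in $\F$. The least number of products in such a sum is the \textit{rank} of the tensor, written $\rank_\F$. The \textit{direct sum} $T_1\oplus T_2$ is the sum of $T_1$ and $T_2$ written in disjoint sets of variables. In 1973, Strassen proposed that no saving is possible.

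\begin{conj}\label{conj}\textup{(See~\cite{Strassen}.)}
Tensor rank is additive under direct sums.
\end{conj}

Additivity does hold for many small or special tensors~\cite{BPR,JJT,LM,Li}, but Shitov~\cite{Shitov} showed that it fails over every infinite field. His proof has two parts. The first allows slices of arbitrary rank to be eliminated as if they had rank one. The second bounds from below the ranks of all modifications of two blocks of a generic tensor of prescribed rank; it relies on Lickteig's theorem on generic rank~\cite{Lickteig}, the Jacobian criterion, estimates of transcendence degrees, and quantifier elimination. A version of the argument due to Landsberg, Micha\l{}ek and Seynnaeve appears in~\cite[Section~2.5]{Land}. Borovik, Flavi, Pielasa, Shatsila and Song~\cite{BFPSS} corrected an inaccuracy in that version and gave a detailed proof over $\mathbb{C}$, with a geometric treatment of the second part. Shitov's later preprint~\cite{Higher}, cited here from its description in~\cite{BFPSS,Li}, also refutes the symmetric form of the conjecture.

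This note keeps Shitov's framework and removes the analysis of generic blocks. We start from an \textit{arbitrary} tensor and build an explicit partner that absorbs almost all of its cost. The second part of the proof then reduces to one identity and some linear algebra. For the first part we give a shorter construction, which uses the points and lines of a finite plane. The resulting proof depends on no cited result and works over every field.

\section{Preliminaries}

We fix the notation, prove two standard lemmas, and reduce the theorem to two claims.

\subsection{Notation.} Throughout, $\F$ is an arbitrary field and $\Fc$ is its algebraic closure. Forms have coefficients in $\Fc$ unless we say otherwise, and $\rank$ without a subscript means $\rank_{\Fc}$. A \textit{substitution} replaces variables by linear forms of the same types; it cannot increase the rank. Variables are \textit{new} if they are distinct and occur in none of the forms introduced before them.

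A \textit{bilinear form} involves two of the three types, and its rank is that of its matrix. For a tensor $S$ and a finite set $\U$ of bilinear forms, $S\bmod\U$ denotes the set of all tensors
$$S+\sum_{u\in\U}a_u u,$$
where $a_u$ is any linear form of the type missing from $u$. This set depends only on $S$ and the span of $\U$. We write $\rho(S,\U)$ for the least rank of its elements.

\subsection{Adjoining slices.} The first lemma is the classical substitution method, see~\cite{HK,LM} and~\cite[Lemma~3]{Shitov}.

\begin{lem}\label{lemsub}
Let $S$ be a tensor, let $w_1,\ldots,w_d$ be linearly independent bilinear forms, and let $t_i$ be a new variable of the type missing from $w_i$. Then
$$\rank\,(S+t_1w_1+\ldots+t_dw_d)\geqslant\rho(S,\{w_1,\ldots,w_d\})+d.$$
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Since $w_d\neq0$, the variable $t_d$ occurs in some factor of a shortest decomposition of the tensor on the left. This factor is killed by a substitution $t_d\mapsto a+\sum_{i<d}c_it_i$, where $a$ is free of $t_1,\ldots,t_d$, and the scalar $c_i$ is zero unless $t_i$ has the type of $t_d$. The rank drops by at least one, and the tensor becomes
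$$(S+aw_d)+\sum_{i<d}t_i(w_i+c_iw_d).$$
The forms $w_i+c_iw_d$ are independent, and the set $(S+aw_d)\bmod\{w_i+c_iw_d:i<d\}$ is contained in $S\bmod\{w_1,\ldots,w_d\}$. The induction hypothesis now gives the result.
\end{proof}

\subsection{Tensors of large rank.} We need one tensor whose rank is more than twice the number of its variables. The following way of counting parameters, in the spirit of~\cite{Hard}, provides it over finite and infinite fields alike.

\begin{lem}\label{lemhard}
For $n=1200$, there is a tensor $T$ in $n$ variables with coefficients in $\{0,1\}$ such that $\rank T>2n$.
\end{lem}

\begin{proof}
Take $q=400$ variables of each type. The $q^3$ coefficients of a sum of $6q$ products are polynomials in $18q^2$ parameters, and each parameter occurs in $q^2$ of them, with degree one. Multiplying the members of each subset of these coefficients, we get $2^{q^3}$ polynomials of degree at most $q^2$ in each parameter. They are linearly dependent because
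$$(q^2+1)^{18q^2}<2^{18\cdot18q^2}<2^{q^3}.$$
So some non-zero multilinear polynomial vanishes at the coefficients of every tensor of rank at most $6q=2n$. A non-zero multilinear polynomial cannot vanish on all of $\{0,1\}^{q^3}$.
\end{proof}

\subsection{The main result and the plan of the proof.} For infinite $\F$, the last assertion of the following theorem is the main result of~\cite{Shitov}.

\begin{thr}\label{thrmain}
Let $\F$ be any field. For every tensor $T_2$ over $\F$ in $n$ variables, there is a tensor $T_1$ over $\F$ such that
\begin{equation}\label{eqmain}\rank_\F(T_1\oplus T_2)\leqslant\rank_{\Fc}T_1+2n.\end{equation}
In particular, some tensors $T_1,T_2$ over $\F$ satisfy
$$\rank_\F(T_1\oplus T_2)<\rank_{\Fc}T_1+\rank_{\Fc}T_2.$$
\end{thr}

The two claims below are proved in Sections~2 and~3. The first is a variant of Claim~5 in~\cite{Shitov}, and the second takes the place of Claim~6 there.

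\begin{claim}\label{claim1}
Let $S$ be a tensor and $\U$ a finite set of bilinear forms over $\F$. There is a finite linearly independent set $\M$ of rank-one bilinear forms over $\F$ such that $\U\subset\operatorname{span}_\F\M$ and $\rho(S,\M)\geqslant\rho(S,\U)$.
\end{claim}

\begin{claim}\label{claim2}
Let $T$ be a tensor over $\F$ in variables $v_1,\ldots,v_n$. There are a tensor $S$ and bilinear forms $u_1,\ldots,u_n$, all over $\F$ and free of $v_1,\ldots,v_n$, such that $Z=S+T+v_1u_1+\ldots+v_nu_n$ is a tensor with
$$\rank_\F Z\leqslant\rho(S,\{u_1,\ldots,u_n\})+2n.$$
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thrmain} from the claims]
Apply Claim~\ref{claim2} to $T=T_2$, and then Claim~\ref{claim1} to $S$ and $\U=\{u_1,\ldots,u_n\}$. Since $S$ and $\U$ are free of $v_1,\ldots,v_n$, we can rename variables so that $\M$ is free of them too. Put
$$T_1=S+\sum_{w\in\M}t_ww$$
with new variables $t_w$. As $\U\subset\operatorname{span}_\F\M$, we have $Z=S+T_2+\sum_{w}b_ww$ for some linear forms $b_w$ over $\F$. Hence
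$$T_1\oplus T_2=Z+\sum_{w\in\M}(t_w-b_w)w,$$
and each term of the last sum is a single product over $\F$. By the two claims and Lemma~\ref{lemsub},
$$\rank_\F(T_1\oplus T_2)\leqslant\rank_\F Z+|\M|\leqslant\rho(S,\M)+|\M|+2n\leqslant\rank T_1+2n.$$
For the last assertion, take $T_2$ from Lemma~\ref{lemhard}.
\end{proof}

\section{The proof of Claim~\ref{claim1}}

It suffices to replace one form $u\in\U$ of rank greater than one by finitely many rank-one forms over $\F$ whose span contains $u$, without decreasing $\rho=\rho(S,\U)$. Indeed, we can repeat this until no such $u$ is left, and then take a maximal linearly independent subset. As in~\cite{Shitov}, we spread $u$ over many copies and show that a tensor of small rank leaves one copy undisturbed.

By symmetry, assume that $u$ involves types $2$ and $3$. Write $-u=\sum_{k<r}y_kz_k$ with linear forms $y_k,z_k$ of these types over $\F$, and put $y_r=-\sum_{k<r}y_k$ and $z_r=0$. Since $y_1+\ldots+y_r=0$, we have
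\begin{equation}\label{equ}u=\sum_{j\neq k}y_jz_k.\end{equation}

Take a prime $p>r(\rho+1)$. By a \textit{line} we mean a line in the plane $(\mathbb{Z}/p\mathbb{Z})^2$ with one of the slopes $1,\ldots,r$. For each line $L$ missing the origin, introduce new variables $y_L,z_L$ of types $2,3$; we call all other variables \textit{old}. For the lines through the origin, define linear forms $y_L,z_L$ by the conditions
\begin{equation}\label{eqsplit}\sum_{L\text{ of slope }k}y_L=y_k,\qquad\sum_{L\text{ of slope }k}z_L=z_k\qquad(k=1,\ldots,r).\end{equation}
Let $\N$ consist of the rank-one forms
$$y_Lz_L\qquad\text{and}\qquad\Big(\sum_{L\ni s}y_L\Big)\Big(\sum_{L\ni s}z_L\Big),$$
one for each line $L$ and one for each point $s$. The span of $\N$ is also the span of the forms $y_Lz_L$ together with the forms
$$d_s=\sum_{L,L'\ni s,\;L\neq L'}y_Lz_{L'}.$$
Two distinct lines meet once if their slopes differ and never otherwise, so~\eqref{equ} and~\eqref{eqsplit} give $\sum_sd_s=u$. Thus $u\in\operatorname{span}_\F\N$, and the next lemma finishes the proof of Claim~\ref{claim1}.

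\begin{lem}\label{lemplane}
Every tensor $X$ in $S\bmod((\U\setminus\{u\})\cup\N)$ has rank at least $\rho$.
\end{lem}

\begin{proof}
Suppose that $\rank X<\rho$, and write
$$X=X_0+\sum_sa_sd_s+\sum_La_Ly_Lz_L,$$
where $X_0\in S\bmod(\U\setminus\{u\})$ and the linear forms $a_s,a_L$ have type $1$. Call a line $L$ \textit{bad} if $a_L\neq0$.

We first count the bad lines of a fixed slope $k$. Set to zero all variables of types $2$ and $3$ except the new ones attached to lines of slope $k$. This kills $X_0$, since each of its monomials contains an old variable of type $2$ or $3$. It kills every $d_s$, since each of its terms involves a line of another slope, and it kills the terms $a_Ly_Lz_L$ of other slopes. Discarding the one product that comes from the line through the origin, we find that
$$\sum_{L\text{ of slope }k,\;0\notin L}a_Ly_Lz_L$$
has rank at most $\rho$. As $\Fc$ is infinite, we can give values to the variables of type $1$ so that no non-zero $a_L$ vanishes. The sum becomes a bilinear form of rank at most $\rho$ with a diagonal matrix, so it has at most $\rho$ non-zero terms. Hence at most $\rho+1$ lines of slope $k$ are bad.

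In total there are fewer than $p$ bad lines, each with $p$ points, so some point $s$ lies on none of them. Substitute for the new variables by the rule
$$(y_L,z_L)\mapsto\begin{cases}(y_k,z_k)&\text{if $s\in L$ and $L$ has slope $k$,}\\(0,0)&\text{if $s\notin L$.}\end{cases}$$
Exactly one line of each slope contains $s$, so by~\eqref{eqsplit} the lines through the origin obey the same rule. Now every term $a_Ly_Lz_L$ goes to zero, because $a_L=0$ when $s\in L$. The form $d_s$ goes to $u$. For $s'\neq s$, the form $d_{s'}$ goes to zero, because two distinct lines through $s'$ cannot both contain $s$. Finally, $S$ and $\U$ are unchanged, so $X_0$ stays in $S\bmod(\U\setminus\{u\})$. Thus $X$ goes to an element of $S\bmod\U$ of rank less than $\rho$, a contradiction.
\end{proof}

\section{The proof of Claim~\ref{claim2}}

The construction uses two devices from fast matrix multiplication: Pan's aggregation of products~\cite{Pan}, and linear forms with zero sum as in Sch\"onhage's border rank identity~\cite{Sch}.

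Choose $h\in\{4,5\}$ that is non-zero in $\F$, and write $T=h\sum_{\alpha=1}^m\xi_\alpha\eta_\alpha\zeta_\alpha$ in any way, with linear forms over $\F$ in $v_1,\ldots,v_n$. For $1\leqslant\alpha\leqslant m$ and $1\leqslant i<h$, take new variables $x_{\alpha i},y_{\alpha i},z_{\alpha i}$ of types $1,2,3$, and define the linear forms $x_{\alpha h},y_{\alpha h},z_{\alpha h}$ by
\begin{equation}\label{eqzero}\sum_{i=1}^hx_{\alpha i}=\sum_{i=1}^hy_{\alpha i}=\sum_{i=1}^hz_{\alpha i}=0.\end{equation}
We put
\begin{equation}\label{eqS}S=\sum_{\alpha=1}^m\sum_{i=1}^hx_{\alpha i}\,y_{\alpha i}\,z_{\alpha i},\qquad
Z=\sum_{\alpha=1}^m\sum_{i=1}^h(x_{\alpha i}+\xi_\alpha)(y_{\alpha i}+\eta_\alpha)(z_{\alpha i}+\zeta_\alpha).\end{equation}
Expand $Z$ and sort the terms by the number of Greek factors. Those with none add up to $S$, those with three add up to $T$, and those with two cancel by~\eqref{eqzero}. The terms with one Greek factor are linear in $v_1,\ldots,v_n$. Therefore
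$$Z=S+T+v_1u_1+\ldots+v_nu_n,$$
where the $u_j$ are bilinear forms over $\F$ in the variables of $S$. Since $\rank_\F Z\leqslant hm$, it remains to show that $\rho(S,\{u_1,\ldots,u_n\})\geqslant hm-2n$. This follows from Lemmas~\ref{lemS} and~\ref{lemrobust} below, which need no information about the $u_j$.

\begin{obs}\label{obstwo}
If scalars $\lambda_1,\ldots,\lambda_h$ have zero sum and are not all zero, then the bilinear form $\sum_i\lambda_iy_{\alpha i}z_{\alpha i}$ has rank at least two.
\end{obs}

\begin{proof}
Any $h-1$ of the forms $y_{\alpha1},\ldots,y_{\alpha h}$ are independent, and likewise for $z$. So if some $\lambda_i$ is zero, the rank equals the number of non-zero $\lambda_i$, which is at least two. Otherwise, our form arises from a form of rank $h$ by restricting each of its two arguments to a hyperplane, and its rank is at least $h-2\geqslant2$.
\end{proof}

\begin{lem}\label{lemS}
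$\rank S\geqslant hm$.
\end{lem}

\begin{proof}
Let $S=\sum_{j=1}^Ra_jb_jc_j$, where we may assume that only the variables of $S$ occur. Giving values to the $(h-1)m$ variables of type $1$ turns $S$ into a block-diagonal bilinear form. By Observation~\ref{obstwo}, its $\alpha$th block has rank at least two unless all of $x_{\alpha1},\ldots,x_{\alpha h}$ vanish. In particular, the $a_j$ have no common zero other than the origin, so they span all linear forms in these variables.

Hence some $(h-2)m$ of the $a_j$ complete $x_{11},\ldots,x_{m1}$ to a basis. Choose the values so that these $a_j$ vanish and $x_{11}=\ldots=x_{m1}=1$. The resulting bilinear form has rank at least $2m$ and at most $R-(h-2)m$, which gives $R\geqslant hm$.
\end{proof}

\begin{lem}\label{lemrobust}
$\rho(S,\{u_1,\ldots,u_n\})\geqslant\rank S-2n$.
\end{lem}

\begin{proof}
Let $X=S+a_1u_1+\ldots+a_nu_n$. Solving the linear system $a_1=\ldots=a_n=0$ for its pivot variables gives a substitution that changes at most $n$ variables and kills every $a_j$. It sends $X$ and $S$ to the same tensor $S'$, so $\rank X\geqslant\rank S'$.

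Each variable occurs in at most two of the $3hm$ factors in the expression~\eqref{eqS} for $S$; for instance, the variable $x_{\alpha i}$ occurs only in itself and in $x_{\alpha h}$. So the substitution changes at most $2n$ factors. Restore them one at a time. Each step adds a single product to the tensor, because $abc-a'bc=(a-a')bc$. Thus $\rank S\leqslant\rank S'+2n\leqslant\rank X+2n$.
\end{proof}

This proves Claim~\ref{claim2}, and with it Theorem~\ref{thrmain}.

\section{Concluding remarks}

The preprint version of~\cite{Shitov} observes that its argument extends to sufficiently large finite fields and predicts that Conjecture~\ref{conj} fails over every field. Theorem~\ref{thrmain} confirms this prediction.

The term $2n$ in~\eqref{eqmain} is optimal up to a constant factor. Suppose that the slices of $T_2$ are linearly independent in each of the three directions. Then $T_2=\sum_{i=1}^dt_iw_i$, where the $t_i$ are its $d\geqslant n/3$ variables of one type and the $w_i$ are independent. Every tensor in $T_1\bmod\{w_1,\ldots,w_d\}$ turns into $T_1$ when the variables of $T_2$ are set to zero, so Lemma~\ref{lemsub} gives $\rank(T_1\oplus T_2)\geqslant\rank T_1+n/3$ for every $T_1$.

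The tensor $T_1$ is obtained explicitly from any decomposition of $T_2$, because the bound $\rho\leqslant hm$ is enough to choose the primes in Section~2. Only Lemma~\ref{lemhard} is non-explicit. Any explicit tensor whose rank exceeds twice the sum of its three dimensions would therefore give an explicit counterexample; we do not provide one.

\begin{thebibliography}{99}

\bibitem{BFPSS} V. Borovik, C. Flavi, P. Pielasa, A. Shatsila, J. Song, On the construction of a counterexample to Strassen's rank additivity conjecture, preprint (2025), arXiv:2507.17890.

\bibitem{BPR} J. Buczy\'nski, E. Postinghel, F. Rupniewski, On Strassen's rank additivity for small three-way tensors, \textit{SIAM J. Matrix Anal. Appl.} 41 (2020), 106--133.

\bibitem{HK} J. E. Hopcroft, L. R. Kerr, On minimizing the number of multiplications necessary for matrix multiplication, \textit{SIAM J. Appl. Math.} 20 (1971), 30--36.

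\bibitem{JJT} J. Ja'Ja', J. Takche, On the validity of the direct sum conjecture, \textit{SIAM J. Comput.} 15 (1986), 1004--1020.

\bibitem{Land} J. M. Landsberg, \textit{Tensors: Asymptotic Geometry and Developments 2016--2018}, CBMS Regional Conference Series in Mathematics 132, AMS, 2019.

\bibitem{LM} J. M. Landsberg, M. Micha\l{}ek, Abelian tensors, \textit{J. Math. Pures Appl.} 108 (2017), 333--371.

\bibitem{Li} J. Li, Upper bounds on the Strassen CP rank gap and symmetric rank gap of third-order tensors, preprint (2026), arXiv:2611.04502.

\bibitem{Lickteig} T. Lickteig, Typical tensorial rank, \textit{Linear Algebra Appl.} 69 (1985), 95--120.

\bibitem{Pan} V. Ya. Pan, New fast algorithms for matrix operations, \textit{SIAM J. Comput.} 9 (1980), 321--342.

\bibitem{Sch} A. Sch\"onhage, Partial and total matrix multiplication, \textit{SIAM J. Comput.} 10 (1981), 434--455.

\bibitem{Shitov} Y. Shitov, Counterexamples to Strassen's direct sum conjecture, \textit{Acta Math.} 222 (2019), 363--379. Preprint version: A counterexample to Strassen's direct sum conjecture (2017), arXiv:1712.08660.

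\bibitem{Higher} Y. Shitov, Higher rank substitutions for tensor decompositions. I. Direct sum conjectures, preprint.

\bibitem{Strassen} V. Strassen, Vermeidung von Divisionen, \textit{J. Reine Angew. Math.} 264 (1973), 184--202.

\bibitem{Hard} V. Strassen, Polynomials with rational coefficients which are hard to compute, \textit{SIAM J. Comput.} 3 (1974), 128--149.

\end{thebibliography}

\end{document}
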